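\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathsf F}
\newcommand{\T}{\mathsf T}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathbb N}
\newcommand{\Baire}{\mathcal N}
\newcommand{\Meas}{\mathsf{Meas}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mo}[1]{\langle #1\rangle}

\title{Quantitative Hennessy-Milner Theorems\\ without Total Boundedness}
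\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative Hennessy-Milner theorems identify behavioural distance with the distance observed by modal formulae. The coalgebraic theorem of Forster, Goncharov, Hofmann, Nora, Schr\"oder and Wild reaches continuous probabilistic systems by approximating transitions on totally bounded sets of successors. Without discounting, this excludes even the uniform choice of a bit stream. We extend the theorem to functors on \emph{measurable} quantale-enriched categories and remove total boundedness. For a class of quantales that includes all finite ones and all continuous t-norms, and for countably many modalities that jointly respect monotone limits, it suffices that every transition is supported by an analytic space. In particular, on analytic state spaces there is no condition on branching. The modalities need not be linear, monotone or non-expansive. The proof rests on a Stone-Weierstra\ss{} theorem for measurable non-expansive predicates. For suitable functor liftings we also cover coanalytic and even arbitrary measurable state spaces. Counterexamples show that the assumptions on the supports, on the number of modalities and on the quantale cannot be omitted.
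\end{abstract}

\section{Introduction}

The Hennessy-Milner theorem~\cite{HM85} says that modal formulae detect every failure of bisimilarity in a finitely branching system. In its quantitative versions, formulae take numerical values, and the largest difference they observe between two states is the behavioural distance of these states~\cite{DGJP04,BW05,BHMW07}. Coalgebra allows one to prove such results for many system types at once, by treating the system type as a functor and modalities as predicate liftings.

Forster et al.~\cite{FGH23} prove a theorem of this kind for endofunctors on symmetric $\V$-categories, that is, pseudometric spaces with distances in a quantale~$\V$. It requires a class of spaces on which formulae are dense among all predicates, and it requires the functor to be determined by its action on that class. They supply two such classes: the finite spaces and, for real-valued distances, the totally bounded ones. The second accounts for Markov processes whose transition measures are tight with respect to a metric that makes the dynamics non-expansive.

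Many continuous systems admit no such metric. Distinct bit streams have undiscounted behavioural distance~$1$, so the fair coin measure on streams is not tight for any admissible metric (Example~\ref{ex:shift}). Such a system is well behaved as a measurable space, but this structure is not reflected in its metric.

We therefore equip $\V$-categories with an independent $\sigma$-algebra. Discrete $\sigma$-algebras give back the setting of~\cite{FGH23}, and the main theorem of that paper extends by the original argument (Proposition~\ref{prop:density}). Our main result (Theorem~\ref{thm:main}) shows that in this setting the metric size of the successor sets is irrelevant. Over \emph{tame} quantales, which include all those used in the case studies of~\cite{FGH23}, a countable $\sigma$-continuous set of modalities is expressive on every coalgebra whose transitions have \emph{analytic} supports. The logic is still finitary, and the functor need not be a lifting. For modalities that preserve increasing joins, the other half of the continuity assumption can be replaced with modal saturation, which admits infinite nondeterminism.

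The main tool is Theorem~\ref{thm:sw}: on an analytic space, an algebra of predicates that induces the distance by countably many of its members generates \emph{all} measurable non-expansive predicates under monotone limits. We go on to ask whether analyticity is needed. For suitable liftings, the result extends to coanalytic spaces and to all C-sets (Theorem~\ref{thm:cset}), and for liftings that preserve standard Borel spaces and separatedness, expressivity holds on all measurable spaces (Theorem~\ref{thm:all}). The unrestricted statement is false, and consistently with ZFC it fails on a $\boldsymbol\Delta^1_2$ space (Theorem~\ref{thm:sharp}).

Proofs are collected in the appendix.

\paragraph*{Related work}
Besides~\cite{FGH23}, general quantitative Hennessy-Milner theorems have been obtained for functor liftings~\cite{KM18}, lax extensions~\cite{WS22} and codensity liftings~\cite{KKK21}, through Galois connections~\cite{BGK24}, and for conformances between systems of different types~\cite{GNR26}. The Kantorovich property that we assume is studied in~\cite{GHN23}. To our knowledge, none of these works provides a density theorem for measurable predicates.

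The closest quantitative result is due to Luckhardt, Beohar and Kupke~\cite{LBK25}. They treat Markov decision processes on analytic spaces with a coupling-based distance, and prove expressivity under a topological assumption on the theory map. They suggest a measurable Stone-Weierstra\ss{} theorem as a way of avoiding their topological arguments; Theorem~\ref{thm:sw} is such a theorem. Iovino~\cite{Iov26} generates the bounded Lipschitz functions from a countable family by countable operations, assuming that the induced metric is separable. It is this assumption that fails for undiscounted behavioural distances.

Our methods have two-valued ancestors. Analytic spaces enter the logical characterization of bisimilarity in~\cite{DEP02}; see~\cite{DS11} for coalgebraic versions and~\cite{DDLP06} for arbitrary measurable spaces. Fijalkow, Klin and Panangaden~\cite{FKP17} characterize simulation by combining a monotone class argument with a positive version of the unique structure theorem. Our proof follows the same plan for quantale-valued predicates, using the tree argument behind the separation theorems of Lusin and Dyck~\cite{Kec95}. Lusin separation is also used by Kurka~\cite[Lemma~4.4]{Kur22} to construct Borel non-expansive functions. Our treatment of saturation adapts the proof of Choquet's capacitability theorem~\cite[30.13]{Kec95}. Non-measurable sets and uncountable label sets are known obstacles in the two-valued case~\cite{ST11,FKP17}, and two of our counterexamples use the same ideas.

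\section{Preliminaries}

A \emph{coalgebra} for an endofunctor $\F$ is a morphism $\alpha\colon X\to\F X$. A \emph{coalgebra morphism} $h\colon(X,\alpha)\to(Y,\beta)$ satisfies $\beta\cdot h=\F h\cdot\alpha$.

We write $\Meas$ for the category of measurable spaces, and give subsets the trace $\sigma$-algebra. The \emph{Giry functor} $\G$ sends $X$ to its set of probability measures, with the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(U)$. Let $\Baire=\NN^\NN$ be Baire space. We call a measurable space \emph{analytic} if it is empty or the image of $\Baire$ under a measurable surjection. This covers standard Borel spaces, their analytic subsets, and all countable measurable spaces. A union of two analytic subspaces is analytic.

The \emph{C-sets} of a Polish space form the least $\sigma$-algebra that contains the Borel sets and is closed under the Souslin operation. They include the analytic and the coanalytic sets, and they are all $\boldsymbol\Delta^1_2$. We use the following facts, numbered as in~\cite{Kec95}.
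\begin{itemize}
\item[(D1)] Countably many Borel subsets of a Polish space are clopen in some finer Polish topology (13.1, 13.3). Every non-empty Polish space is a continuous image of $\Baire$ (7.9).
\item[(D2)] An injective measurable map between standard Borel spaces is an isomorphism onto a Borel set (15.2).
\item[(D3)] Let $\mathcal A$ be a $\sigma$-algebra on $Y$. Suppose that every $E\subseteq Y$ has a superset $\hat E\in\mathcal A$ such that all subsets of $\hat E\setminus D$ lie in $\mathcal A$ whenever $E\subseteq D\in\mathcal A$. Then $\mathcal A$ is closed under the Souslin operation (29.13).
\item[(D4)] The functor $\G$ preserves standard Borel spaces (17.23, 17.24).
\end{itemize}

\begin{example}\label{ex:shift}
\emph{Labelled Markov processes} over a countable set $\Act$ of actions are coalgebras for $\G(1+{-})^{\Act}$, where the summand $1$ stands for refusal. Take $\Act=\{0,1\}$ and $X=2^\NN+\{s\}$. A stream $x$ moves to its tail under the action $x_0$ and refuses the other action. Under both actions, $s$ moves to a stream drawn from the fair coin measure.

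Distinct streams have logical distance $1$ (Section~\ref{sec:ex}). Any $1$-bounded pseudometric that makes the transitions non-expansive for the Kantorovich distance is therefore discrete on $2^\NN$. Its totally bounded sets are finite, so its tight measures are purely atomic. Thus this process is not a coalgebra for the functor of tight measures used in~\cite{FGH23}.
\end{example}

\section{Tame Quantales and Measurable Enriched Categories}

A \emph{quantale} $\V$ is a complete lattice with a commutative monoid structure $(\otimes,k)$ such that each $u\otimes{-}$ has a right adjoint $\hom(u,-)$. It is \emph{integral} if $k=\top$. We put $\hom_s(u,v)=\hom(u,v)\wedge\hom(v,u)$. The \emph{propositional operations} are $\top$, $\wedge$, $\vee$, $u\otimes{-}$ and $\hom_s(u,-)$, for $u\in\V$. The quantales $[0,1]_\oplus$, $[0,\infty]_+$ and $[0,1]_{\max}$ carry the \emph{reverse} of the numerical order, and their tensors are truncated addition, addition and maximum.

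A \emph{structure} on a set $X$ is a symmetric map $a\colon X\times X\to\V$ with $k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. The pair $(X,a)$ is a (symmetric) \emph{$\V$-category}. It is \emph{separated} if $k\le a(x,y)$ implies $x=y$. The \emph{discrete} structure is $k$ on the diagonal and $\bot$ elsewhere. A \emph{$\V$-functor} $h\colon(X,a)\to(Y,b)$ satisfies $a(x,y)\le b(hx,hy)$, and is \emph{initial} if equality always holds. We write $\V_s=(\V,\hom_s)$. A set $A$ of maps $X\to\V$ \emph{induces} the structure
\[
(x,y)\mapsto\bigwedge_{g\in A}\hom_s(gx,gy),
\]
and is \emph{initial} on $(X,a)$ if this structure is $a$. Powers $\V_s^J$ carry the structure induced by the projections.

An element $q$ is \emph{way above} $v$ if every codirected set with meet below $v$ has a member below $q$. The relation \emph{way below}, written $\ll$, is dual.

\begin{defn}
A quantale $\V$ is \emph{tame} if it has a countable sublattice $Q$, containing $\bot$ and $\top$, such that
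\begin{itemize}
\item[(T1)] every element is the join of the elements of $Q$ way below it, and the meet of the elements of $Q$ way above it;
\item[(T2)] every map $u\otimes{-}$ preserves meets of decreasing sequences;
\item[(T3)] the maps $\hom(u,-)$ and $\hom(-,u)$ are given by terms in the propositional operations.
\end{itemize}
We fix such a $Q$, and give $\V$ the $\sigma$-algebra generated by the sets ${\uparrow}q$ and ${\downarrow}q$ for $q\in Q$.
\end{defn}

Condition (T3) is automatic for integral $\V$, where $u=u\otimes\top$, $\hom(u,v)=\hom_s(u,u\wedge v)$ and $\hom(v,u)=\hom_s(u,u\vee v)$. It is also automatic for finite $\V$, since every $\V$-functor $g\colon\V_s\to\V_s$ equals $\bigvee_c g(c)\otimes\hom_s(c,-)$.

\begin{example}
Finite quantales are tame, with $Q=\V$. So is the unit interval with any continuous t-norm, with $Q$ the rationals; up to isomorphism this includes $[0,1]_\oplus$, $[0,\infty]_+$ and $[0,1]_{\max}$. Countable products of integral tame quantales are tame: use the tuples from $\prod_i Q_i$ that are almost everywhere $\bot$ or almost everywhere $\top$.
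\end{example}

A \emph{monotone limit} is the join of an increasing sequence or the meet of a decreasing one. More generally, we write $v_n\to v$ if $\bigvee_m\bigwedge_{n\ge m}v_n=v=\bigwedge_m\bigvee_{n\ge m}v_n$. For a set $A$ of maps $X\to\V$, let $\sigma(A)$ be the least superset of $A$ that is closed under pointwise monotone limits.

\begin{lemma}\label{lem:tame}
Let $\V$ be tame.
\begin{enumerate}
\item Every meet in $\V$ is the meet of a countable subfamily.
\item If $A$ is closed under $\wedge$ and $\vee$, then $\sigma(A)$ is closed under non-empty countable meets and joins. If $A$ is closed under $u\otimes{-}$, then so is $\sigma(A)$.
\item The space $\V$ is standard Borel, and all sets ${\uparrow}u$ and ${\downarrow}u$ are measurable. Measurable maps into $\V$ are closed under the propositional operations and under countable meets and joins.
\end{enumerate}
\end{lemma}

If $\V$ is not assumed tame, we fix any $\sigma$-algebra on it that makes the propositional operations measurable; the trivial one always does. A \emph{measurable $\V$-category} is a measurable space together with a structure, with no compatibility condition. A \emph{predicate} on it is a measurable $\V$-functor into $\V_s$, that is, a measurable map $f$ such that $f(x)\otimes a(x,y)\le f(y)$ for all $x,y$. The set $P(X)$, or $P(X,a)$, of predicates is closed under the propositional operations, and for tame $\V$ under countable meets and joins.

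Fix a class of measurable spaces. We write $\M$ for the category of measurable $\V$-categories over these spaces, with measurable $\V$-functors as morphisms. If the class consists of the spaces in which every subset is measurable, then $\M$ is the category of symmetric $\V$-categories and $P(X)$ consists of all $\V$-functors into $\V_s$. This is the setting of~\cite{FGH23}.

\section{Modal Logics over Measurable Spaces}

Let $\F\colon\M\to\M$ be a functor. A \emph{modality} is a natural transformation $\lambda\colon P\to P\F$. As in~\cite{FGH23}, modalities are unary, and atoms are modalities that ignore their argument. For a set $\Lambda$ of modalities and $A\subseteq P(X)$, put $\Lambda(A)=\{\lambda(f)\mid\lambda\in\Lambda,\ f\in A\}$. The functor $\F$ is \emph{$\Lambda$-Kantorovich} if $\Lambda(P(X))$ is initial on $\F X$ for every $X$.

The formulae of $\LL(\Lambda)$ are built from the propositional operations and the modalities in $\Lambda$. On a coalgebra $(X,a,\alpha)$, a modality acts on predicates by
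\[
\mo\lambda f=\lambda(f)\cdot\alpha ,
\]
and the propositional operations act pointwise. Each formula $\phi$ thus denotes a predicate $\sem\phi$. By naturality and induction, $\sem\phi_\alpha=\sem\phi_\beta\cdot h$ for every coalgebra morphism $h$.

\begin{example}[Kantorovich liftings]
Let $\T\colon\Meas\to\Meas$ be a functor, and let $\Lambda$ be a set of natural transformations $\Meas(-,\V)\to\Meas(\T-,\V)$. Let $\T^\Lambda(X,a)$ be the space $\T X$ with the structure induced by $\Lambda(P(X,a))$. This defines a $\Lambda$-Kantorovich functor on all measurable $\V$-categories. Every $\T$-coalgebra becomes a $\T^\Lambda$-coalgebra under the discrete structure, and the semantics of formulae depends only on the underlying $\T$-coalgebra.
\end{example}

\section{Behavioural, Fixpoint and Logical Distances}

Let $(X,a,\alpha)$ be an $\F$-coalgebra. Following~\cite{FGH23}, its \emph{logical distance} $\ld$ is the structure induced by the denotations of formulae, and its \emph{behavioural distance} is
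\[
\bd(x,y)=\bigvee\{b(hx,hy)\mid h\colon(X,a,\alpha)\to(Y,b,\beta)\text{ a coalgebra morphism}\}.
\]
For a structure $b\ge a$, let $\Phi(b)$ be the structure of $\F(X,b)$ pulled back along $\F1_X\cdot\alpha$, where $1_X\colon(X,a)\to(X,b)$. Then $\Phi$ is a monotone map on the complete lattice of structures above $a$. Its greatest fixpoint is the \emph{fixpoint distance} $\fd$. If $\F$ is $\Lambda$-Kantorovich, naturality gives
\begin{equation}\label{eq:phi}
\Phi(b)(x,y)=\bigwedge_{\lambda\in\Lambda}\ \bigwedge_{f\in P(X,b)}\hom_s\bigl(\mo\lambda f(x),\mo\lambda f(y)\bigr).
\end{equation}
We always have
\begin{equation}\label{eq:adequacy}
\fd\le\bd\le\ld .
\end{equation}
The first inequality holds because $1_X$ is a coalgebra morphism into $(X,\fd,\F1_X\cdot\alpha)$. The second holds because formulae denote $\V$-functors and are invariant under coalgebra morphisms. The logic is \emph{expressive} if $\bd=\ld$ on all coalgebras. Most of our results give the stronger equality $\fd=\ld$.

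\section{Expressivity on Image-Analytic Coalgebras}

Throughout this section, $\F$ is $\Lambda$-Kantorovich. We impose continuity on $\Lambda$ as a whole rather than on its members. For $s,t\in\F X$ and $e\in\V$, put
\[
P_e(s,t)=\{f\in P(X)\mid e\le\hom_s(\lambda(f)(s),\lambda(f)(t))\text{ for all }\lambda\in\Lambda\}.
\]

\begin{defn}
Given closure operators $\mathbf C$ on the sets $P(X)$, we call $\Lambda$ \emph{jointly $\mathbf C$-continuous} if all sets $P_e(s,t)$ are $\mathbf C$-closed. We call $\Lambda$ \emph{$\sigma$-continuous} if they are closed under monotone limits. A modality $\lambda$ has \emph{dominated convergence} if $\lambda(f_n)\to\lambda(f)$ pointwise whenever $f_n\to f$ pointwise in $P(X)$.
\end{defn}

If all members of $\Lambda$ have dominated convergence, then $\Lambda$ is $\sigma$-continuous, because inequalities $e\otimes u_n\le v_n$ pass to lower limits. The converse fails for threshold modalities (Section~\ref{sec:ex}).

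We first record that the argument of Forster et al.\ carries over to $\M$.

\begin{proposition}\label{prop:density}
Let $\V$ be any quantale, let $\Lambda$ be jointly $\mathbf C$-continuous, and let $\mathcal I$ be a class of objects with the following properties.
\begin{enumerate}
\item For $Y\in\mathcal I$, every initial subset of $P(Y)$ that is closed under the propositional operations is $\mathbf C$-dense.
\item Every object $X$ has a family of initial morphisms $i\colon X_i\to X$, with $X_i\in\mathcal I$, such that a set $B\subseteq P(\F X)$ is initial whenever all sets $B\cdot\F i$ are.
\end{enumerate}
Then $\fd=\bd=\ld$ on every coalgebra. The main theorem of~\cite[Section~6]{FGH23} is a special case.
\end{proposition}

Our main result replaces both hypotheses on $\mathcal I$ with the following analogue of image-finiteness.

\begin{defn}
Let $(X,a,\alpha)$ be a coalgebra, $x\in X$ and $\lambda\in\Lambda$. A subspace $B\subseteq X$ \emph{supports} $(x,\lambda)$ if $\mo\lambda f(x)=\mo\lambda g(x)$ whenever $f,g\in P(X)$ agree on $B$. The coalgebra is \emph{image-analytic} (\emph{image-countable}) if every such pair has an analytic (countable) support. It is \emph{saturated} if every $\mo\lambda$ preserves meets of decreasing sequences of denotations of formulae.
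\end{defn}

Every coalgebra on an analytic space is image-analytic, as one may take $B=X$. For Kripke models and the diamond modality, over countably many atoms, saturation is the usual modal saturation.

\begin{theorem}[Measurable quantitative Hennessy-Milner theorem]\label{thm:main}
Let $\V$ be tame, let $\F\colon\M\to\M$ be $\Lambda$-Kantorovich with $\Lambda$ countable, and let $(X,a,\alpha)$ be an image-analytic coalgebra. Suppose that
\begin{enumerate}
\item $\Lambda$ is $\sigma$-continuous, or
\item every $\lambda\in\Lambda$ preserves joins of increasing sequences, and the coalgebra is saturated.
\end{enumerate}
Then $\fd=\bd=\ld$. In the first case, $\Lambda$ may be uncountable if the coalgebra is image-countable.
\end{theorem}

The last sentence already accounts for the corollary on totally bounded functors in~\cite[Section~7]{FGH23}, as we explain in Section~\ref{sec:ex}.

\section{A Stone-Weierstra\ss{} Theorem and Its Consequences}

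In this section $\V$ is tame. A \emph{$Q$-algebra} is a set of predicates that contains $\top$ and is closed under $\wedge$, $\vee$, $q\otimes{-}$, $\hom(q,-)$ and $\hom(-,q)$, for $q\in Q$. The \emph{$Q$-formulae} are built from these operations and the modalities. By (T3) they form a fragment of $\LL(\Lambda)$, which is countable if $\Lambda$ is. The following result is the core of the first case of Theorem~\ref{thm:main}.

\begin{theorem}[Measurable Stone-Weierstra\ss{} theorem]\label{thm:sw}
Let $X$ be a measurable $\V$-category and $A\subseteq P(X)$ a $Q$-algebra. Let $B\subseteq X$ be an analytic subspace on which some countable subset of $A$ is initial. Then every predicate on $B$ is the restriction of a member of $\sigma(A)$. In particular, if $B=X$, then $\sigma(A)=P(X)$.
\end{theorem}

No separability of the distance is assumed. For instance, the theorem applies to $[0,1]^\NN$ with the product $\sigma$-algebra and the supremum metric.

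\begin{corollary}\label{cor:omega}
Under the hypotheses of Theorem~\ref{thm:main}, the $Q$-formulae induce $\bd$, and $\bd=\bigwedge_{n\in\NN}\Phi^n(\top)$. If $X$ is analytic and $\Lambda$ is countable, then $P(X,\bd)$ is exactly the closure of the denotations of formulae under monotone limits.
\end{corollary}

For liftings we can pass beyond analytic state spaces in two ways. The first shows that analytic supports may exist automatically.

\begin{theorem}\label{thm:cset}
Let $\T^\Lambda$ be a Kantorovich lifting, where $\Lambda$ is a countable set of modalities with dominated convergence. Every coalgebra whose carrier is a C-set in a Polish space is image-analytic, and hence satisfies $\fd=\bd=\ld$.
\end{theorem}

The second moves the assumption from the state space to the functor. It concerns $\bd$ rather than $\fd$.

\begin{theorem}\label{thm:all}
Let $\T^\Lambda$ be a Kantorovich lifting, with $\Lambda$ countable and $\sigma$-continuous. Suppose that $\T^\Lambda(\V_s^J)$ is separated and standard Borel for every countable set $J$. Then $\LL(\Lambda)$ is expressive: $\bd=\ld$ on every coalgebra, over an arbitrary measurable space.
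\end{theorem}

\section{Examples and Counterexamples}\label{sec:ex}

In the examples, $\inf$, $\sup$ and inequalities between reals refer to the numerical order. Countably many atoms can be added to each example without affecting the continuity assumptions.

\medskip\noindent
1.\ (\emph{Totally bounded functors}.) Let $\V=[0,1]_\oplus$, and let all subsets be measurable. The hypotheses of the corollary on totally bounded functors in~\cite[Section~7]{FGH23} imply that each $t\in\F X$ is a limit of elements $\F i_n(t_n)$, where $i_n\colon X_n\to X$ includes a totally bounded subspace, and that each $\lambda$ is continuous for uniform convergence. Since $\lambda(f)$ is non-expansive,
\[
\lambda(f)(t)=\lim_n\lambda(f\cdot i_n)(t_n)\qquad\text{uniformly in }f.
\]
Hence a union of countable dense subsets of the $X_n$ is a support. Moreover, a pointwise convergent sequence of non-expansive maps converges uniformly on each $X_n$, so $\lambda$ has dominated convergence. That corollary is therefore contained in the image-countable case of Theorem~\ref{thm:main}.

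\medskip\noindent
2.\ (\emph{Labelled Markov processes}.) Let $\V=[0,1]_\oplus$ and $\T=\G(1+{-})^{\Act}$, with the modalities $\mathbb E^c(f)(l)=l_c(1)+\int_Xf\,dl_c$ for $c\in\Act$. They have dominated convergence. The space $\T^\Lambda(\V_s^J)$ is standard Borel by (D4). It is separated, because non-expansive functions of finitely many coordinates determine a finite measure on $[0,1]^J$. Thus $\bd=\ld$ for \emph{all} labelled Markov processes, without discount or tightness, and $\fd=\ld$ on C-sets.

This covers Example~\ref{ex:shift}. There, the formula $\mathbb E^{x_0}\cdots\mathbb E^{x_n}\top$ has value $0$ on streams that begin with $x_0\dots x_n$ and value $1$ on all other streams, which proves the claim about distances made in that example.

\medskip\noindent
3.\ (\emph{Non-linear and non-monotone modalities}.) Theorems~\ref{thm:main} and~\ref{thm:cset} apply to $\G$ with the variance $\int f^2d\mu-(\int f\,d\mu)^2$, and with the Sugeno integral $\sup_r\min(r,\mu(f>r))$, which is used for threshold-based distances in~\cite{FSW26}. The latter has dominated convergence because its values at $f$ and $g$ differ by at most $\varepsilon$ when $\mu(|f-g|>\varepsilon)\le\varepsilon$. The theorems also apply to finite signed measures $t$, with the truncations to $[0,1]$ of $r+\frac12\int f\,dt$ for rational $r$ as modalities. This extends the systems with negative weights in~\cite{FGH23} to continuous state spaces.

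\medskip\noindent
4.\ (\emph{Thresholds and ultrametrics}.) For $\V=2$, consider the modalities ``$\mu(U)>q$'' for rational $q$. They do not all preserve decreasing meets. However, $P_\top(\mu,\nu)$ consists of the predicates $U$ with $\mu(U)=\nu(U)$, so the set of these modalities is $\sigma$-continuous. Their labelled versions give the classical logical characterization of probabilistic bisimilarity on analytic spaces~\cite{DEP02}, for the logic with negation.

For $\V=[0,1]_{\max}$, take the quantile modalities
\[
\lambda_q(f)(\mu)=\inf\{r\mid\mu(f\le r)\ge q\}\qquad(q\in\mathbb Q\cap(0,1)).
\]
Here $f\in P_e(\mu,\nu)$ if and only if $\max(f,e)$ has the same law under $\mu$ and $\nu$. This property passes to pointwise limits. We thus obtain a logical characterization of the resulting behavioural ultrametric on analytic Markov processes.

\medskip\noindent
5.\ (\emph{Infinite nondeterminism}.) Let $\V=[0,1]_\oplus$, and let $\T X$ consist of the non-empty sets $D\subseteq\G X$. Put $\lambda(f)(D)=\inf_{\mu\in D}\int f\,d\mu$, and give $\T X$ the $\sigma$-algebra generated by these maps. The modality preserves numerically decreasing limits, which are the increasing joins of $\V$. Consider a coalgebra on a Polish space in which formulae denote continuous functions and each $\alpha(x)$ is weakly compact. If denotations $g_n$ increase numerically and $r=\sup_n\mo\lambda g_n(x)$, then the sets $\{\mu\in\alpha(x)\mid\int g_n\,d\mu\le r\}$ are non-empty, compact and nested. A common member witnesses $\mo\lambda(\sup_ng_n)(x)\le r$. So the coalgebra is saturated, and the second case of Theorem~\ref{thm:main} applies.

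\medskip
Saturation cannot be dropped from the second case, since the classical Hennessy-Milner theorem fails for countably branching transition systems. The assumptions on supports, on the size of $\Lambda$ and on the quantale are needed as well.

\begin{theorem}\label{thm:sharp}
In each of the following situations there are a Kantorovich lifting $\T^\Lambda$ with $\Lambda$ $\sigma$-continuous, and a coalgebra with states $s,t$, such that $\bd(s,t)=\bot\ne\ld(s,t)$.
\begin{enumerate}
\item $\V=[0,1]_\oplus$, and $\Lambda$ is countable and has dominated convergence. Under the axiom of constructibility, the carrier can be chosen to be a $\boldsymbol\Delta^1_2$ subset of a Polish space.
\item $\V=[0,1]_\oplus$, the carrier is standard Borel, and $\Lambda$ has dominated convergence but is uncountable.
\item The carrier is standard Borel, $\Lambda$ is countable, and $\V$ is the measure algebra of the fair coin measure. This quantale is a Polish space with continuous propositional operations, and satisfies (T2) and (T3).
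\end{enumerate}
\end{theorem}

In particular, if ZFC is consistent, it does not prove Theorem~\ref{thm:cset} with $\boldsymbol\Delta^1_2$ sets in place of C-sets.

\section{Conclusions and Further Work}

We have extended the quantitative coalgebraic Hennessy-Milner theorem to measurable systems. For countable $\sigma$-continuous sets of modalities over tame quantales, analytic supports take the place of finite or totally bounded ones. The relevant notion of density is generation under monotone limits, and the associated Stone-Weierstra\ss{} theorem rests on separation of analytic sets instead of compactness.

We have shown that tameness cannot simply be omitted, but we have not characterized the quantales for which Theorem~\ref{thm:sw} holds. We also leave open whether Theorem~\ref{thm:cset} holds under $\sigma$-continuity alone, and whether Theorems~\ref{thm:cset} and~\ref{thm:all} extend to functors that are not liftings.

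\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:tame}}

1.\ For each $q\in Q$ that is not below the meet, choose a member of the family that is not above $q$. The chosen subfamily has the same lower bounds in $Q$ as the whole family. By (T1) it has the same meet.

2.\ We first show that $u\vee{-}$ preserves the meet of a decreasing sequence $(v_n)$. If $q$ is way above $u\vee\bigwedge_nv_n$, then $u\le q$ and $v_n\le q$ for some $n$, so $\bigwedge_n(u\vee v_n)\le q$. Taking the meet over $q$ proves the claim. Dually, $u\wedge{-}$ preserves increasing joins. With (T2), it follows that $\wedge$, $\vee$ and $\otimes$ preserve monotone limits in each argument.

For $g\in A$, the set $\{f\mid f\wedge g\in\sigma(A)\}$ contains $A$ and is closed under monotone limits, so it contains $\sigma(A)$. Repeating the argument with $g\in\sigma(A)$ shows that $\sigma(A)$ is closed under $\wedge$. The same reasoning applies to $\vee$ and $u\otimes{-}$. Finally, countable meets and joins are monotone limits of finite ones.

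3.\ By (T1), with $q$ ranging over $Q$,
\[
{\downarrow}u=\bigcap_{q\not\le u}(\V\setminus{\uparrow}q),\qquad
{\uparrow}u=\bigcap_{u\not\le q}(\V\setminus{\downarrow}q).
\]
So all these sets are measurable, and each of the families $({\uparrow}q)$ and $({\downarrow}q)$ generates the $\sigma$-algebra. Testing with ${\uparrow}q$ gives closure under countable meets, and testing with ${\downarrow}q$ gives closure under countable joins. The remaining operations are handled by the equivalences
\begin{gather*}
u\otimes v\le q\iff v\le\hom(u,q),\qquad q\le\hom(u,v)\iff u\otimes q\le v,\\
q\le\hom(v,u)\iff v\le\hom(q,u).
\end{gather*}

The map $\iota(v)=\{q\in Q\mid v\le q\}$ embeds $\V$ as a measurable subspace of $2^Q$. We claim that its image consists of the filters $U$ of $Q$ with the following property: if all $q'\in Q$ way above an element $q\in Q$ belong to $U$, then so does $q$. Each $\iota(v)$ is such a filter by (T1). Conversely, let $U$ be such a filter and let $\bigwedge U\le q\in Q$. Each $q'\in Q$ way above $q$ lies above a member of $U$, and so belongs to $U$. Hence $q\in U$, and $U=\iota(\bigwedge U)$. The image is thus described by countably many Borel conditions, so $\V$ is standard Borel.\qed

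\subsection{Proof of Proposition~\ref{prop:density}}

We follow~\cite{FGH23}. Let $A$ be the set of denotations of formulae, and choose the morphisms $i\colon X_i\to(X,\ld)$ as in the second hypothesis. Each $A\cdot i$ is initial and closed under the propositional operations, hence $\mathbf C$-dense. For $s,t\in\F X_i$, let $e$ be their distance in the structure induced by $\Lambda(A\cdot i)$. The closed set $P_e(s,t)$ contains $A\cdot i$, so it equals $P(X_i)$. As $\F$ is $\Lambda$-Kantorovich, $\Lambda(A\cdot i)=\Lambda(A)\cdot\F i$ is therefore initial. It follows that $\Lambda(A)$ is initial on $\F(X,\ld)$. Since $A$ is closed under every $\mo\lambda$, we obtain $\ld\le\Phi(\ld)$, and so $\ld\le\fd$. Now apply~\eqref{eq:adequacy}.

In~\cite{FGH23}, the operator $\mathbf C$ acts on all maps into $\V$, the $\V$-functors for any structure form a $\mathbf C$-closed set, and each modality satisfies $\lambda[\mathbf CA]\subseteq\mathbf C\lambda[A]$. We check that this implies joint continuity. The set $H=\{g\colon\F X\to\V\mid e\le\hom_s(gs,gt)\}$ consists of all $\V$-functors for the structure that it induces, so it is closed. Hence $\lambda[\mathbf CP_e(s,t)]\subseteq H$ for every $\lambda$, which says that $P_e(s,t)$ is closed. The remaining hypotheses of that theorem are our hypotheses on $\mathcal I$.\qed

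\subsection{Proof of Theorem~\ref{thm:sw}}

We need two lemmas.

\begin{lemma}\label{lem:param}
Let $S$ be a non-empty measurable subset of an analytic space, and let $U_0,U_1,\dots$ be measurable. There is a surjection $\rho\colon\Baire\to S$ such that every $\rho^{-1}[U_n]$ is open.
\end{lemma}
\begin{proof}
Let $\pi$ be a measurable surjection from $\Baire$ onto the space. By (D1), some finer Polish topology makes $\pi^{-1}[S]$ and all $\pi^{-1}[U_n]$ clopen. In this topology $\pi^{-1}[S]$ is a non-empty Polish space, so it is a continuous image of $\Baire$. Compose with $\pi$.
\end{proof}

\begin{lemma}\label{lem:codir}
Let the $Q$-algebra $A$ induce the structure $b$, and put $A_x=\{h\in A\mid k\le h(x)\}$. Then $\{h(y)\mid h\in A_x\}$ is codirected, and its meet is below $b(x,y)$.
\end{lemma}
\begin{proof}
The set $A_x$ contains $\top$ and is closed under $\wedge$. For $g\in A$ and $p,r\in Q$ with $p\le g(x)\le r$, it contains $\hom(p,g)$ and $\hom(g,r)$. By (T1), the meet of the values of these functions at $y$, over all such $p$ and $r$, is $\hom(gx,gy)\wedge\hom(gy,gx)$. Now take the meet over $g$.
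\end{proof}

We turn to the theorem. Write $a$ for the structure of $X$. Replacing $A$ with the $Q$-algebra generated by the given countable subset, we may assume that $A$ is countable. It induces $a$ on $B$. Put $M=\sigma(A)$. This set contains $\top$ and $\bot=\bot\otimes\top$. By Lemma~\ref{lem:tame}, it is closed under countable meets and joins and under $q\otimes{-}$ for $q\in Q$.

\medskip\noindent
\emph{Claim. Let $S,T\subseteq B$ be measurable in $B$, and let $a(x,y)\le w$ for all $x\in S$ and $y\in T$. Then some $h\in M$ satisfies $h\ge k$ on $S$ and $h\le w$ on $T$.}

\medskip
If $S$ or $T$ is empty, take $\bot$ or $\top$, respectively. Otherwise fix $q\in Q$ way above $w$. It suffices to find $h_q\in M$ with $h_q\ge k$ on $S$ and $h_q\le q$ on $T$, for then $h=\bigwedge_qh_q$ works by (T1).

Call a pair $(S',T')$ of subsets of $B$ \emph{separable} if some member of $M$ is above $k$ on $S'$ and below $q$ on $T'$. If $h_{mn}$ separates $(S_m,T_n)$ for all $m,n\in\NN$, then $\bigvee_m\bigwedge_nh_{mn}$ separates $(\bigcup_mS_m,\bigcup_nT_n)$.

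By Lemma~\ref{lem:param}, choose surjections $\rho\colon\Baire\to S$ and $\tau\colon\Baire\to T$ such that $\rho^{-1}\{h\ge k\}$ and $\tau^{-1}\{h\le q\}$ are open for all $h\in A$. For a finite sequence $u$, let $S_u$ and $T_u$ be the images under $\rho$ and $\tau$ of the set of sequences extending $u$. Then $S_u=\bigcup_mS_{um}$, and likewise for $T$.

Suppose that $(S,T)$ is not separable. By the observation on unions, we can recursively choose $\xi,\eta\in\Baire$ such that no pair $(S_{\xi|n},T_{\eta|n})$ is separable. Put $x=\rho(\xi)$ and $y=\tau(\eta)$. Since $a(x,y)\le w$ and $q$ is way above $w$, Lemma~\ref{lem:codir} gives $h\in A$ with $h(x)\ge k$ and $h(y)\le q$. By openness, $h$ separates $(S_{\xi|n},T_{\eta|n})$ for large $n$. This contradiction proves the claim.

\medskip
Now let $f\in P(B)$ and $p,r\in Q$. If $p\le f(x)$ and $f(y)\le r$, then $a(x,y)\le\hom(fx,fy)\le\hom(p,r)$. The claim gives $h_{pr}\in M$ with
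\[
h_{pr}\ge k\ \text{ on }\{f\ge p\},\qquad h_{pr}\le\hom(p,r)\ \text{ on }\{f\le r\}.
\]
Put
\[
g=\bigvee_{p\in Q}\ \bigwedge_{r\in Q}\ p\otimes h_{pr}\ \in M,
\]
and let $x\in B$. For $p\le f(x)$, the inner meet at $x$ is above $p$. So $g(x)\ge f(x)$ by (T1). For arbitrary $p$ and every $r\ge f(x)$, we have $p\otimes h_{pr}(x)\le p\otimes\hom(p,r)\le r$. So every inner meet at $x$ is below $f(x)$, again by (T1). Hence $g$ restricts to $f$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A$ be the set of denotations of $Q$-formulae, and let $b$ be the structure it induces. Then $a\le\ld\le b$. The set $A$ is an initial $Q$-algebra on $(X,b)$ and is closed under every $\mo\lambda$. We show that $b\le\Phi(b)$. This gives $b\le\fd$, and so $b=\fd=\bd=\ld$ by~\eqref{eq:adequacy}.

Fix $x,y\in X$, $\lambda\in\Lambda$ and $f\in P(X,b)$, and put $e=b(x,y)$. By~\eqref{eq:phi} and symmetry, it suffices to prove
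\begin{equation}\label{eq:goal}
e\otimes\mo\lambda f(x)\le\mo\lambda f(y).
\end{equation}
Note that $A\subseteq P_e(\alpha x,\alpha y)$, because $A$ is closed under the modalities.

\paragraph*{First case.}
By $\sigma$-continuity, $\sigma(A)\subseteq P_e(\alpha x,\alpha y)$. Let $B$ be the union of analytic supports of $(x,\lambda)$ and $(y,\lambda)$, chosen countable if the coalgebra is image-countable. Some countable subset of $A$ induces $b$ on $B$. Indeed, if $\Lambda$ is countable, then so is $A$; and if $B$ is countable, we apply Lemma~\ref{lem:tame}.1 to each pair of its points.

Theorem~\ref{thm:sw}, applied to $(X,b)$, gives $g\in\sigma(A)$ that agrees with $f$ on $B$. Then $\mo\lambda f$ and $\mo\lambda g$ agree at $x$ and at $y$. Since $g\in P_e(\alpha x,\alpha y)$, this proves~\eqref{eq:goal}.

\paragraph*{Second case.}
Write $N(g)=\mo\lambda g(x)$ and $N'(g)=\mo\lambda g(y)$ for $g\in P(X,a)$. Both maps preserve joins of increasing sequences, and in particular are monotone. We have $e\otimes N(g)\le N'(g)$ for $g\in A$.

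Let $B$ be a non-empty analytic support of $(x,\lambda)$, and put
\[
\Gamma=\{(z,p)\in B\times Q\mid p\le f(z)\},\qquad U_g=\{(z,p)\in\Gamma\mid p\le g(z)\}.
\]
The set $\Gamma$ is a non-empty measurable subset of the analytic space $B\times Q$. Since $A$ is countable, Lemma~\ref{lem:param} gives a surjection $\rho\colon\Baire\to\Gamma$ such that $\rho^{-1}[U_g]$ is open for all $g\in A$. Say that $g\in P(X,a)$ \emph{covers} $D\subseteq\Baire$ if $\rho[D]\subseteq U_g$, and define the monotone map
\[
c(D)=\bigwedge\{N(g)\mid g\text{ covers }D\}.
\]
This meet is attained, by Lemma~\ref{lem:tame}.1, since $N$ is monotone and a countable meet of predicates covering $D$ covers $D$.

The map $c$ sends increasing unions to joins. To see this, let $D_n$ increase to $D$, and let $g_n$ attain $c(D_n)$. The predicates $g_n'=\bigwedge_{m\ge n}g_m$ increase, and $g'_n$ covers $D_n$. Their join covers $D$, so $c(D)\le\bigvee_nN(g_n')\le\bigvee_nc(D_n)$.

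Moreover, $c(\Baire)=N(f)$. Indeed, $f$ covers $\Baire$. Conversely, if $g$ covers $\Baire$, then $g\ge f$ on $B$ by (T1), so $N(g)=N(g\vee f)\ge N(f)$.

Fix $r\ll N(f)$. By (T1), $\V$ is a continuous lattice. So if $r\ll\bigvee_nv_n$ with $(v_n)$ increasing, then $r\ll v_n$ for some $n$, by the interpolation property~\cite[Theorem~I-1.9]{GHK03}. We can therefore choose $n_0,n_1,\dots$ recursively such that $r\ll c(D_j)$ for all $j$, where
\[
D_j=\{\xi\in\Baire\mid\xi_i\le n_i\text{ for all }i<j\}.
\]
The set $K=\bigcap_jD_j$ is compact. Every open superset of $K$ contains some $D_j$: finitely many cylinders inside the open set cover $K$, and each member of $D_j$ shares its first $j$ entries with a member of $K$.

Let $A_K$ consist of the members of $A$ that cover $K$, and put $g_*=\bigwedge A_K$. Each $g\in A_K$ covers some $D_j$, so $r\le N(g)$, and hence $e\otimes r\le N'(g)$. The set $A_K$ is countable and closed under finite meets, so $g_*$ is the meet of a decreasing sequence in $A_K$. Saturation gives $e\otimes r\le N'(g_*)$.

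We show that $g_*\le f$. Let $z'\in X$, and let $q\in Q$ be way above $f(z')$. For $(z,p)\in\rho[K]$, Lemma~\ref{lem:codir} and (T2), which applies because $A_z$ is countable and closed under finite meets, give
\[
\bigwedge_{h\in A_z}p\otimes h(z')\le p\otimes b(z,z')\le f(z)\otimes b(z,z')\le f(z').
\]
This meet is codirected. So some $g=p\otimes h\in A$ satisfies $(z,p)\in U_g$ and $g(z')\le q$. By compactness, a finite join of such functions belongs to $A_K$, and its value at $z'$ is below $q$. Thus $g_*(z')\le q$, and $g_*\le f$ follows by (T1).

We conclude that $e\otimes r\le N'(f)$. Taking the join over all $r\ll N(f)$ proves~\eqref{eq:goal}.\qed

\subsection{Proof of Corollary~\ref{cor:omega}}

The preceding proof shows that the $Q$-formulae induce $\bd$. By~\eqref{eq:phi} and induction, formulae of modal depth at most $n$ denote predicates on $(X,\Phi^n(\top))$. Hence $\fd\le\bigwedge_n\Phi^n(\top)\le\ld$, which gives the second assertion. For the last one, $P(X,\bd)$ contains the denotations of formulae and is closed under monotone limits. The converse inclusion is Theorem~\ref{thm:sw} with $B=X$.\qed

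\subsection{Proof of Theorem~\ref{thm:cset}}

Let the carrier $X$ be a C-set in the Polish space $Y$. Fix $x\in X$ and $\lambda\in\Lambda$, and put $N(f)=\lambda(f)(\alpha x)$ for measurable $f\colon X\to\V$. Write $q_U$ for the function on $X$ that is $q$ on $U$ and $\bot$ elsewhere.

\emph{A countable test family.} Let $\mathcal D$ be the lattice generated by the functions $q_U$, where $q\in Q$ and $U$ ranges over a countable Boolean algebra generating the $\sigma$-algebra of $X$. By the monotone class theorem, $q_U\in\sigma(\mathcal D)$ for all measurable $U$. Every measurable $f$ equals $\bigvee_{q\in Q}q_{\{f\ge q\}}$. So $\sigma(\mathcal D)$ consists of all measurable maps $X\to\V$, by Lemma~\ref{lem:tame}.

\emph{Null sets.} Call a Borel set $B\subseteq Y$ \emph{null} if $N(f\vee\top_B)=N(f)$ for all measurable $f$. Equivalently, $N(f)$ depends only on the restriction of $f$ to $X\setminus B$. Null sets are closed under Borel subsets and finite unions, and by dominated convergence under countable unions.

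We claim that every disjoint family $(B_i)$ of non-null Borel sets is countable. Suppose not. For each $i$, the maps $f$ with $N(f\vee\top_{B_i})=N(f)$ form a proper subset of $\sigma(\mathcal D)$ that is closed under monotone limits. This subset therefore omits a member of $\mathcal D$. Passing to an uncountable subfamily, we obtain a single $f$ such that $v_i=N(f\vee\top_{B_i})$ differs from $v=N(f)$ for all $i$. By (T1), for each $i$ there is $q\in Q$ such that
\[
(q\le v_i\text{ and }q\not\le v)\qquad\text{or}\qquad(v_i\le q\text{ and }v\not\le q).
\]
Choose distinct indices $i_0,i_1,\dots$ with the same $q$ and the same alternative. By disjointness, $f\vee\top_{B_{i_n}}\to f$ pointwise, so $v_{i_n}\to v$. This gives $q\le v$ in the first alternative and $v\le q$ in the second, a contradiction.

\emph{A Borel support.} Let $\mathcal A$ be the $\sigma$-algebra of sets $E\subseteq Y$ for which there are Borel sets $B_0\subseteq E\subseteq B_1$ with $B_1\setminus B_0$ null. We verify the hypothesis of (D3). Given any $E\subseteq Y$, take a maximal disjoint family of non-null Borel sets disjoint from $E$. It is countable, so the complement $\hat E$ of its union is Borel. Let $E\subseteq D\in\mathcal A$. By maximality, every Borel subset of $\hat E\setminus D$ is null. Since $\hat E\setminus D\in\mathcal A$, this set lies inside a null set, so all its subsets belong to $\mathcal A$.

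By (D3), $\mathcal A$ contains all C-sets, and in particular $X$. Choose Borel sets $B_0\subseteq X\subseteq B_1$ with $B_1\setminus B_0$ null. Then $N(f)$ depends only on the restriction of $f$ to the standard Borel space $B_0$. So the coalgebra is image-analytic, and Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Theorem~\ref{thm:all}}

Let $(X,a,\alpha)$ be a non-empty coalgebra. Let $J$ be the countable set of $Q$-formulae of the form $\lambda(\phi)$, and put $Z=\V_s^J$. Every $Q$-formula $\phi$ is a propositional term in members of $J$. Reading these as projections turns $\phi$ into a predicate $\hat\phi$ on $Z$. The predicates $\hat\phi$ form a countable initial $Q$-algebra $A$. Define measurable maps
\begin{align*}
\theta&\colon X\to Z, & \theta(x)(\psi)&=\sem\psi(x),\\
\delta&\colon\T Z\to Z, & \delta(t)(\lambda(\phi))&=\lambda(\hat\phi)(t).
\end{align*}
Then $\hat\phi\cdot\theta=\sem\phi$, so naturality gives $\delta\cdot\T\theta\cdot\alpha=\theta$.

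The map $\delta$ is injective. Indeed, if $\delta(s)=\delta(t)$, then $A\subseteq P_k(s,t)$. Since $Z$ is standard Borel, Theorem~\ref{thm:sw} and $\sigma$-continuity give $P_k(s,t)=P(Z)$. So the distance of $s$ and $t$ in $\T^\Lambda Z$ is above $k$, and $s=t$ by separatedness.

By (D2), $\delta$ has a measurable inverse on its Borel image. Since $\T Z$ is non-empty, we can extend this inverse by a constant to a measurable map $\beta\colon Z\to\T Z$. Then
\[
\beta\cdot\theta=\beta\cdot\delta\cdot\T\theta\cdot\alpha=\T\theta\cdot\alpha,
\]
so $\theta$ is a morphism of $\T$-coalgebras.

Apply Theorem~\ref{thm:main} to $(Z,\beta)$ with the discrete structure. It shows that the logical distance $\ld_\beta$ is a fixpoint of $\Phi$, so $(Z,\ld_\beta,\beta)$ is a $\T^\Lambda$-coalgebra. By invariance of formulae,
\[
\ld_\beta(\theta x,\theta y)=\ld_\alpha(x,y)\ge a(x,y).
\]
Thus $\theta$ is a morphism of $\T^\Lambda$-coalgebras into $(Z,\ld_\beta,\beta)$, and it witnesses $\bd_\alpha\ge\ld_\alpha$.\qed

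\subsection{Proof of Theorem~\ref{thm:sharp}}

The three examples share one construction. Let $\V$ be integral, and let $\Lambda_0$ be a $\sigma$-continuous set of modalities for $\G$. Let $W$ be a measurable space, with the structure induced by a set $\Pi$ of measurable maps $W\to\V$. Suppose that $\mu,\nu\in\G W$ and $e\ne\bot$ satisfy:
\begin{itemize}
\item[(i)] $e\le\hom_s(\lambda(g)(\mu),\lambda(g)(\nu))$ for all $\lambda\in\Lambda_0$ and all propositional combinations $g$ of members of $\Pi$;
\item[(ii)] $\hom_s(\lambda(f)(\mu),\lambda(f)(\nu))=\bot$ for some $\lambda\in\Lambda_0$ and $f\in P(W)$.
\end{itemize}
Put $\T=W\times\G$. Let $\Lambda$ consist of $\Lambda_0$, acting on the second component, and of the members of $\Pi$, read as atoms on the first. This set is $\sigma$-continuous. Fix $w_0\in W$, give $X=W+\{s,t\}$ the discrete structure, and put
\[
\alpha(w)=(w,\delta_s),\qquad\alpha(s)=(w_0,\mu),\qquad\alpha(t)=(w_0,\nu),
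\]
where $\delta_s$ is the Dirac measure.

Formulae $\lambda(\phi)$ with $\lambda\in\Lambda_0$ are constant on $W$, and constants are propositional terms because $\V$ is integral. So every formula restricts on $W$ to a propositional combination of members of $\Pi$. By (i), the inequality $e\le\hom_s(\sem\psi(s),\sem\psi(t))$ holds for $\psi=\lambda(\phi)$. It holds trivially for atoms and is preserved by the propositional operations. Hence $e\le\ld(s,t)$.

On the other hand, let $h$ be a coalgebra morphism into $(Y,b,\beta)$, and let $\ell\colon Y\to W$ be the first component of $\beta$. Then $\ell$ is a measurable $\V$-functor, and $\ell\cdot h$ is the identity on $W$. For $\lambda$ and $f$ as in (ii), the predicate $\mo\lambda(f\cdot\ell)$ on $Y$ takes the values $\lambda(f)(\mu)$ at $hs$ and $\lambda(f)(\nu)$ at $ht$. Hence $b(hs,ht)=\bot$, and so $\bd(s,t)=\bot$.

It remains to supply the data in each case.

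\medskip\noindent
1.\ Let $\Lambda_0$ consist of the expectation modality. Choose a Borel probability measure $m$ on $2^\NN$ and a set $E\subseteq2^\NN$ of inner measure $0$ and outer measure $1$. Any set that is not measurable for the fair coin measure will do, after conditioning that measure on the difference between a Borel hull and a Borel kernel of the set. Put
\[
W=(\{0\}\times E)\cup(\{1\}\times(2^\NN\setminus E))\subseteq2\times2^\NN .
\]
Both $E$ and its complement have outer measure $1$, so $m$ induces probability measures $\mu$ and $\nu$ on the two parts. Fix $0<\varepsilon<1$, and let $\Pi$ consist of $(i,x)\mapsto\varepsilon i$ and the maps $(i,x)\mapsto x_n$.

A propositional combination of these maps extends to a Borel function $g$ on $2\times2^\NN$ with $|g(0,x)-g(1,x)|\le\varepsilon$. Integrating against $m$ gives (i) with $e=\varepsilon$. Distinct points of $W$ have distinct second components, and therefore numerical distance $1$. So $f(i,x)=i$ is a predicate, and it satisfies (ii).

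Under the axiom of constructibility there is a non-measurable $\boldsymbol\Delta^1_2$ set~\cite[Chapter~25]{Jec03}. For this choice of $E$, the carrier is $\boldsymbol\Delta^1_2$.

\medskip\noindent
2.\ Use expectation again. Let $W=2\times2^\NN$, let $\mu$ and $\nu$ be the fair coin measures on the two halves, and let $\Pi$ consist of the indicator functions of singletons. Each propositional combination is constant outside a finite set, so (i) holds with $e=\top$. Distinct points have numerical distance $1$, so $f(i,x)=i$ satisfies (ii).

\medskip\noindent
3.\ Let $m$ be the fair coin measure, and let $\V$ be the complete Boolean algebra of Borel subsets of $2^\NN$ modulo $m$-null sets, with $\otimes=\wedge$. Identify $\V$ with the closed set of indicator functions in the separable space $L^1(m)$, and give it the Borel $\sigma$-algebra. The propositional operations are continuous, and monotone sequences converge in norm to their meet or join. Let $\Lambda_0$ consist of the modalities
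\[
\lambda_q(f)(\kappa)=\Bigl\{\omega\Bigm|\Bigl(\int f\,d\kappa\Bigr)(\omega)>q\Bigr\}\qquad(q\in\mathbb Q),
\]
where the integral is the Bochner integral in $L^1(m)$.

These maps are measurable in $\kappa$. Indeed, $f$ is a uniform limit of countably valued measurable maps, so $\kappa\mapsto\int f\,d\kappa$ is measurable. Thresholding is Borel, being the pointwise limit of the continuous maps $u\mapsto\min(1,n(u-q)^+)$ on $L^1(m)$. A predicate $f$ belongs to $P_e(\kappa,\kappa')$ if and only if $\int f\,d\kappa=\int f\,d\kappa'$ almost everywhere on $e$. So $\Lambda_0$ is $\sigma$-continuous, by dominated convergence for Bochner integrals.

Take $W$, $\mu$ and $\nu$ as in case~2, and let $\Pi$ consist of the maps
\[
p_n(i,x)=\{\omega\mid x_n+i\omega_n\text{ is odd}\}\qquad(n\in\NN).
\]
In what follows, sums of bits are taken modulo $2$. A propositional combination $g$ of $p_0,\dots,p_{n-1}$ has the form $g(i,x)(\omega)=\gamma(\omega,(x+i\omega)|n)$ for some Borel map $\gamma\colon2^\NN\times2^n\to2$. Both $\int g\,d\mu$ and $\int g\,d\nu$ therefore equal
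\[
\omega\mapsto2^{-n}\,\bigl|\{u\in2^n\mid\gamma(\omega,u)=1\}\bigr| .
\]
This gives (i) with $e=\top$. The distance between $(0,x)$ and $(1,y)$ is the class of the null set $\{x+y\}$, which is $\bot$. So the map $f$ that is $\bot$ on the first half of $W$ and $\top$ on the second is a predicate. It satisfies (ii) with $\lambda_{1/2}$.\qed

\end{document}
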